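\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\qtr}{qtr}
\newcommand{\ok}{\Bbbk}
\newcommand{\id}{\mathrm{id}}
\newcommand{\mt}{\mathsf{t}}
\newcommand{\piv}{\boldsymbol{g}}
\newcommand{\ad}{\triangleright}
\newcommand{\Hpmod}{H\text{-}\mathrm{pmod}}

\begin{document}

\title{Module traces by averaging over the cointegral}
\author{Claude}
\date{Autonomous unpublished manuscript}

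\begin{abstract}
Let $H$ be a pivotal Hopf group-coalgebra of finite type over a field. Fontalvo Orozco and Gainutdinov proved that the module traces on projective $H$-modules, twisted by the modulus, are exactly the symmetrised integrals, and that the non-zero ones are non-degenerate. We give a short proof of this theorem in its full generality. Every twisted endomorphism of a projective module is the average of a linear map $u$ over the cointegral, and we define its module trace to be the quantum trace of $u$. The required properties are then inherited from the trace of matrices. From integral theory we use only the Larson--Sweedler theorem for ordinary Hopf algebras.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $H$ be a finite-dimensional Hopf algebra over a field $\ok$ with a pivot $\piv$, that is, a group-like element implementing the square of the antipode. A linear endomorphism $u$ of an $H$-module $V$ has the quantum trace
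\[
\qtr_V(u)=\Tr(\piv u).
\]
Unless $H$ is semisimple, this number is zero whenever $V$ is projective and $u$ is $H$-linear. Modified traces take the place of $\qtr$ on the category $\Hpmod$ of projective modules. For unimodular $H$, Beliakova, Blanchet and Gainutdinov~\cite{BBG} identified them with integrals shifted by the pivot, and Ha~\cite{Ha} carried this over to Hopf group-coalgebras.

Fontalvo Orozco and Gainutdinov~\cite{FG} removed the unimodularity assumption. Their \emph{module traces} are defined on morphisms $P\to\Sigma P$, where $\Sigma$ twists the action by $h\mapsto\alpha(h_{(1)})h_{(2)}$ and $\alpha$ is the modulus of $H$. For Hopf algebras their result reads as follows.

\begin{theorem}[\cite{FG}]\label{thm:intro}
The right module traces on $(\Hpmod,\Sigma)$ form a one-dimensional space, and the non-zero ones are non-degenerate. They correspond to the right integrals $\mu\in H^*$ through the formula $\mt_H(f)=\mu\bigl(\piv f(1)\bigr)$.
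\end{theorem}

The full result \cite[Thm.\,5.6, Cor.\,5.7]{FG} covers left and right traces for Hopf $G$-coalgebras of finite type, with $G$ any group, and shows that no other character can replace $\alpha$. We prove all of it, as Theorem~\ref{thm:main} and Corollary~\ref{cor:nu}.

The proof in~\cite{FG} starts from the integral. It imports from Virelizier~\cite{Vi} that $G$-integrals exist, are unique, are non-degenerate and are symmetric up to a twist. It extends the integral to all projective modules by comparing two Hochschild homology spaces. The partial trace property is then reduced to tensor products of regular representations, and checked there by graphical calculus. The same plan is followed for quasi-Hopf algebras in~\cite{BGR,SS1}. A second approach, due to Shibata and Shimizu~\cite{SS2} and to Schweigert and Woike~\cite{SW}, obtains the trace from the Nakayama functor; see~\cite{Sh} for non-finite categories. It needs the twisted module structure of that functor and its description in terms of the distinguished invertible object.

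We start instead from a non-zero right cointegral $\Lambda\in H$. The algebra $H$ acts on linear maps by $h\ad u=h_{(1)}\,u\,S(h_{(2)})$, and we \emph{define} the trace by
\begin{equation}\label{eq:intro}
\mt_P(\Lambda\ad u)=\qtr_P(u),\qquad u\in\End_\ok(P).
\end{equation}
This makes sense because $\End_\ok(P)$ is a projective module, so that the kernel and the image of $\Lambda$ can be read off from the regular representation. Cyclicity, the partial trace property and non-degeneracy follow for all modules at once from the same properties of $\qtr$. One further computation shows that every module trace comes from an integral, and a dimension count ends the proof. No reduction lemma, Hochschild homology or Nakayama functor is involved. The four properties of $G$-integrals listed above are not assumed, and in the pivotal case they come out as consequences.

The ingredients have a history. Averaging linear maps to get all morphisms of projective modules is the idea of Higman's criterion~\cite{Hi}. For symmetric algebras the counterpart of~\eqref{eq:intro} is classical, see Brou\'e~\cite{Br}. For the regular representation of a Hopf algebra, \eqref{eq:intro} together with Theorem~\ref{thm:intro} is a form of Radford's trace formula~\cite{Ra}. The closest earlier construction is that of Geer, Kujawa and Patureau-Mirand~\cite{GKP}, who also lift a morphism and then take a categorical trace. They lift along the projective cover of the unit, use its socle and its local endomorphism ring, and do not relate the result to integrals. In the spherical case, Costantino, Geer, Patureau-Mirand and Virelizier \cite[Sec.\,2]{CGPV} recover the action of the cointegral from a given modified trace. Finally, Lemma~\ref{lem:ideal} is the standard decomposition used in~\cite{BBG,Ha,FG}, and Proposition~\ref{prop:integral} is a shortened form of the test-morphism argument of those papers. Both are proved here in full. Our contribution is to take~\eqref{eq:intro} as the definition and to deduce the whole theorem from it.

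Section~\ref{sec:prelim} collects the definitions, and Section~\ref{sec:traces} contains the proof. In Section~\ref{sec:example} we use~\eqref{eq:intro} to recompute the examples of~\cite{FG}.

\section{Hopf group-coalgebras}\label{sec:prelim}

Throughout, $\ok$ is any field and $G$ is any group. All modules are finite-dimensional left modules. Our conventions are those of~\cite{FG}.

\subsection{Pivotal structure and modules}
A \emph{Hopf $G$-coalgebra of finite type} consists of finite-dimensional algebras $H_x$ for $x\in G$, coassociative algebra maps $\Delta_{x,y}\colon H_{xy}\to H_x\otimes H_y$, an algebra map $\varepsilon\colon H_1\to\ok$ which is a counit for them, and linear maps $S\colon H_x\to H_{x^{-1}}$. In the notation $\Delta_{x,y}(a)=a_{(1,x)}\otimes a_{(2,y)}$, the antipode axiom is
\[
S(h_{(1,x^{-1})})\,h_{(2,x)}=\varepsilon(h)1_x=h_{(1,x)}\,S(h_{(2,x^{-1})}),\qquad h\in H_1 .
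\]
In particular $H_1$ is a Hopf algebra. As for Hopf algebras, $S$ reverses products and coproducts and preserves the units and the counit \cite[Sec.\,1]{Vi}.

We fix such an $H$ together with a \emph{pivot}, that is, elements $\piv_x\in H_x$ with $\Delta_{x,y}(\piv_{xy})=\piv_x\otimes\piv_y$ and $\varepsilon(\piv_1)=1$, hence with $\piv_x^{-1}=S(\piv_{x^{-1}})$, such that $S^2(a)=\piv_xa\piv_x^{-1}$ for $a\in H_x$. The last condition makes $S$ bijective.

An $H_x$-module is called a module of \emph{degree} $x$, and $\Hom_H$ denotes module maps. If $U$ and $V$ have degrees $x$ and $y$, then $U\otimes V$ has degree $xy$. The dual $V^*$ has degree $y^{-1}$, with $(a\xi)(v)=\xi(S(a)v)$. We use the same symbol for an element of $H_x$ and for its action. The \emph{quantum trace} and the \emph{right partial trace} are defined on all linear maps by
\begin{align*}
\qtr_V&\colon\End_\ok(V)\to\ok, & \qtr_V(w)&=\Tr(\piv_yw),\\
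\tr_V&\colon\End_\ok(U\otimes V)\to\End_\ok(U), & \tr_V(u\otimes w)&=\qtr_V(w)\,u .
\end{align*}
The second map is the categorical partial trace of~\cite{FG}, written in terms of vector spaces. Since the pivot is group-like,
\begin{equation}\label{eq:fubini}
\qtr_{U\otimes V}=\qtr_U\circ\tr_V .
\end{equation}

\begin{lemma}\label{lem:ideal}
Let $V$ have degree $y$. For $\xi\in V^*$, the map
\[
b_\xi\colon H_x\otimes V\to H_{xy},\qquad a\otimes v\mapsto\xi\bigl(S(a_{(2,y^{-1})})v\bigr)\,a_{(1,xy)},
\]
is $H_{xy}$-linear. If $P$ is projective, then so is $P\otimes V$.
\end{lemma}
\begin{proof}
For $c\in H_{xy}$ we have
\[
b_\xi\bigl(c\,(a\otimes v)\bigr)=\xi\bigl(S(a_{(2,y^{-1})})S(c_{(2,y^{-1})})c_{(3,y)}v\bigr)\,c_{(1,xy)}a_{(1,xy)}=c\,b_\xi(a\otimes v).
\]
If $v_i$ and $\xi_i$ are dual bases of $V$ and $V^*$, then
\[
\sum_ib_{\xi_i}(a\otimes v)\cdot(1_x\otimes v_i)=a_{(1,x)}\otimes a_{(2,y)}S(a_{(3,y^{-1})})v=a\otimes v .
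\]
So $H_x\otimes V$ is projective by the dual basis lemma. The general case follows by taking direct sums and summands.
\end{proof}

\subsection{Module endofunctors and module traces}
Let $\nu\colon H_1\to\ok$ be a character, i.e.\ an algebra map, and let $\bar\nu=\nu\circ S$ be its convolution inverse. The formula
\[
R(\nu)(a)=\nu(a_{(1,1)})\,a_{(2,x)}
\]
defines an algebra automorphism of each $H_x$, with inverse $R(\bar\nu)$. On $H_1$ we have $\varepsilon\circ R(\nu)=\nu$. The functor $\Sigma=R(\nu)_*$ twists actions by $R(\nu)$ and leaves underlying spaces and maps unchanged. Thus a morphism $V\to\Sigma W$ in degree $x$ is a linear map $f\colon V\to W$ such that
\begin{equation}\label{eq:twisted}
f\,a=R(\nu)(a)\,f,\qquad a\in H_x .
\end{equation}
Coassociativity gives $\Sigma(U\otimes V)=\Sigma(U)\otimes V$, and this equality is the module structure of $\Sigma$.

\begin{definition}[\cite{FG}]
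A \emph{right module trace} on $(\Hpmod,\Sigma)$ assigns to each projective $P$ a linear form $\mt_P$ on $\Hom_H(P,\Sigma P)$ in such a way that
\begin{align}
\mt_P(fb)&=\mt_{P'}(bf) &&\text{for } b\colon P\to P',\ f\colon P'\to\Sigma P,\label{eq:cyc}\\
\mt_{P\otimes V}(f)&=\mt_P(\tr_Vf) &&\text{for } f\colon P\otimes V\to\Sigma(P\otimes V).\label{eq:partial}
\end{align}
Here $b,f$ are morphisms, $P,P'$ are projective and $V$ is arbitrary. The trace is \emph{non-degenerate} if all the pairings
\begin{equation}\label{eq:pairing}
\Hom_H(V,\Sigma P)\times\Hom_H(P,V)\to\ok,\qquad(f,b)\mapsto\mt_P(fb),
\end{equation}
are non-degenerate.
\end{definition}

In~\cite{FG} non-degeneracy is required only for projective $V$; the stronger version will cost us nothing. Objects there may also be finite direct sums of modules of different degrees. By~\eqref{eq:cyc}, a trace on a direct sum is the sum of the traces of the diagonal blocks. Conversely, this rule extends a module trace from homogeneous modules to their direct sums, and it preserves non-degeneracy. We therefore work with homogeneous modules only.

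\emph{Left module traces} are defined in the same way, using the automorphisms $L(\nu)(a)=a_{(1,x)}\nu(a_{(2,1)})$, the products $V\otimes P$, and the left partial trace $w\otimes u\mapsto\Tr(\piv_y^{-1}w)\,u$.

\subsection{Integrals and modulus}
A \emph{right $G$-integral} is a family of linear forms $\mu_x\in H_x^*$ with
\begin{equation}\label{eq:integral}
\mu_x(a_{(1,x)})\,a_{(2,y)}=\mu_{xy}(a)\,1_y,\qquad x,y\in G,\ a\in H_{xy}.
\end{equation}
The corresponding \emph{symmetrised} right $G$-integral, called $\alpha$-symmetrised in~\cite{FG}, is $\hat\mu_x(a)=\mu_x(\piv_xa)$. Replacing $a$ by $\piv_{xy}a$ in~\eqref{eq:integral}, we see that a family $\lambda_x\in H_x^*$ is a symmetrised right $G$-integral exactly when
\begin{equation}\label{eq:symint}
\lambda_x(a_{(1,x)})\,a_{(2,y)}=\lambda_{xy}(a)\,\piv_y^{-1},\qquad x,y\in G,\ a\in H_{xy}.
\end{equation}
A \emph{left $G$-integral} satisfies $a_{(1,x)}\,\mu^l_y(a_{(2,y)})=\mu^l_{xy}(a)1_x$, and its symmetrised version is $\hat\mu^l_x(a)=\mu^l_x(\piv_x^{-1}a)$.

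A \emph{left cointegral} is an element $c\in H_1$ with $hc=\varepsilon(h)c$ for all $h\in H_1$. A \emph{right cointegral} satisfies $ch=\varepsilon(h)c$ instead. The following classical result is all that we take from integral theory.

\begin{theorem}[Larson--Sweedler~\cite{LS}]\label{thm:LS}
For a finite-dimensional Hopf algebra, the spaces of left cointegrals, of right cointegrals, of left integrals and of right integrals are each one-dimensional.
\end{theorem}

If $c\neq0$ is a left cointegral, then $ch$ is a left cointegral too. Hence $ch=\alpha(h)c$ for a character $\alpha$ of $H_1$, called the \emph{modulus}. From now on we fix a non-zero \emph{right} cointegral $\Lambda\in H_1$.

\section{Traces on \texorpdfstring{$\Hpmod$}{H-pmod}}\label{sec:traces}

We first describe how $\Lambda$ acts on spaces of linear maps and use this to construct a module trace. Then we show that every module trace is determined by an integral.

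\subsection{Averaging}
For an $H_1$-module $M$ and a character $\chi$ of $H_1$, put
\[
M^+=(\ker\varepsilon)M,\qquad M^\chi=\{m\in M\mid hm=\chi(h)m\text{ for all }h\in H_1\}.
\]

\begin{lemma}\label{lem:norm}
On a projective $H_1$-module $M$, the action of $\Lambda$ has kernel $M^+$ and image $M^{\bar\alpha}$.
\end{lemma}
\begin{proof}
All four subspaces are compatible with direct sums, so we may take $M=H_1$. Then $\Lambda m=\varepsilon(m)\Lambda$, so the kernel is $\ker\varepsilon=M^+$ and the image is $\ok\Lambda$.

Since $S(\Lambda)$ is a left cointegral, $S(h\Lambda)=S(\Lambda)S(h)=\bar\alpha(h)S(\Lambda)$. Thus $\Lambda\in M^{\bar\alpha}$. For $m\in M^{\bar\alpha}$, the automorphism $\theta=R(\bar\alpha)$ satisfies $\theta(h)\theta(m)=\bar\alpha(h)\theta(m)=\varepsilon(\theta(h))\theta(m)$. So $\theta$ embeds $M^{\bar\alpha}$ in the line of left cointegrals, and $M^{\bar\alpha}=\ok\Lambda$.
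\end{proof}

For modules $V,W$ of the same degree $x$, the space $\Hom_\ok(V,W)\cong W\otimes V^*$ is an $H_1$-module. Explicitly,
\[
h\ad u=h_{(1,x)}\,u\,S(h_{(2,x^{-1})}).
\]
For composable linear maps, the antipode axiom gives
\begin{equation}\label{eq:product}
h\ad(uw)=(h_{(1,1)}\ad u)(h_{(2,1)}\ad w).
\end{equation}

\begin{lemma}\label{lem:adjoint}
Let $\nu$ be a character of $H_1$ and let $h\in H_1$.
\begin{enumerate}
\item $\Hom_H\bigl(V,R(\nu)_*W\bigr)=\Hom_\ok(V,W)^{\bar\nu}$. In particular, $\Hom_H(V,W)=\Hom_\ok(V,W)^{\varepsilon}$.
\item $\qtr_V(h\ad u)=\varepsilon(h)\qtr_V(u)$ for $u\in\End_\ok(V)$.
\item $\tr_V(h\ad u)=h\ad\tr_V(u)$ for $u\in\End_\ok(U\otimes V)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) If $f$ satisfies~\eqref{eq:twisted}, then
\[
h\ad f=h_{(1,x)}\,R(\nu)\bigl(S(h_{(2,x^{-1})})\bigr)f=h_{(1,x)}S(h_{(2,x^{-1})})\,\bar\nu(h_{(3,1)})f=\bar\nu(h)f .
\]
Conversely, if $f\in\Hom_\ok(V,W)^{\bar\nu}$ and $a\in H_x$, then
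\[
af=a_{(1,x)}\,f\,S(a_{(2,x^{-1})})\,a_{(3,x)}=(a_{(1,1)}\ad f)\,a_{(2,x)}=f\,R(\bar\nu)(a),
\]
which is equivalent to~\eqref{eq:twisted}.

(2) If $V$ has degree $x$, the left-hand side is $\Tr\bigl(S(h_{(2,x^{-1})})\piv_xh_{(1,x)}u\bigr)$. Now
\[
S(h_{(2,x^{-1})})\,\piv_x\,h_{(1,x)}=S\bigl(S(h_{(1,x)})\,h_{(2,x^{-1})}\bigr)\piv_x=\varepsilon(h)\piv_x .
\]

(3) Let $U$ have degree $x$. By linearity we may take $u=u'\otimes u''$. Since $S$ reverses coproducts,
\[
h\ad(u'\otimes u'')=h_{(1,x)}\,u'\,S(h_{(3,x^{-1})})\otimes(h_{(2,1)}\ad u'').
\]
Apply (2) to the second factor.
\end{proof}

\begin{proposition}\label{prop:existence}
Let $\Sigma=R(\alpha)_*$. The formula
\begin{equation}\label{eq:def}
\mt^\Lambda_P(\Lambda\ad u)=\qtr_P(u),\qquad u\in\End_\ok(P),
\end{equation}
defines a non-degenerate right module trace on $(\Hpmod,\Sigma)$.
\end{proposition}
\begin{proof}
Let $P$ be projective and let $V$ have the same degree. The $H_1$-module $M=\Hom_\ok(V,P)\cong P\otimes V^*$ is projective by Lemma~\ref{lem:ideal}. By Lemmas~\ref{lem:norm} and~\ref{lem:adjoint}(1), the map $u\mapsto\Lambda\ad u$ induces an isomorphism
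\begin{equation}\label{eq:iso}
M/M^+\xrightarrow{\ \cong\ }\Hom_H(V,\Sigma P).
\end{equation}
For $V=P$, the form $\qtr_P$ vanishes on $M^+$ by Lemma~\ref{lem:adjoint}(2). So $\mt^\Lambda_P$ is well defined on all of $\Hom_H(P,\Sigma P)$.

\emph{Cyclicity.} Let $b\colon P\to V$ and $f=\Lambda\ad u\colon V\to\Sigma P$ be morphisms. As $b$ commutes with the action, $fb=\Lambda\ad(ub)$ and $bf=\Lambda\ad(bu)$. Hence
\begin{equation}\label{eq:fb}
\mt^\Lambda_P(fb)=\qtr_P(ub).
\end{equation}
As $b$ commutes with the pivot, this equals $\qtr_V(bu)$, which is $\mt^\Lambda_V(bf)$ when $V$ is projective.

\emph{Non-degeneracy.} The pairing $(u,w)\mapsto\qtr_P(uw)$ between $M$ and $\Hom_\ok(P,V)$ is non-degenerate, because the pivot is invertible. By~\eqref{eq:product} we have $(h\ad u)\,w=h_{(1,1)}\ad\bigl(u\,(S(h_{(2,1)})\ad w)\bigr)$, so Lemma~\ref{lem:adjoint}(2) gives
\[
\qtr_P\bigl((h\ad u)\,w\bigr)=\qtr_P\bigl(u\,(S(h)\ad w)\bigr).
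\]
The annihilator of $M^+$ therefore consists of the maps $w$ killed by $\ker\varepsilon$, so it is $\Hom_H(P,V)$. We obtain a non-degenerate pairing between $M/M^+$ and $\Hom_H(P,V)$. By~\eqref{eq:iso} and~\eqref{eq:fb}, it is the pairing~\eqref{eq:pairing}.

\emph{Partial trace property.} Now let $V$ have any degree, and write a morphism $P\otimes V\to\Sigma(P\otimes V)$ as $f=\Lambda\ad u$. By Lemma~\ref{lem:adjoint}(3) and~\eqref{eq:fubini},
\[
\mt^\Lambda_P(\tr_Vf)=\mt^\Lambda_P(\Lambda\ad\tr_Vu)=\qtr_P(\tr_Vu)=\qtr_{P\otimes V}(u)=\mt^\Lambda_{P\otimes V}(f).\qedhere
\]
\end{proof}

\subsection{From traces to integrals}
Here $\Sigma=R(\nu)_*$ for an arbitrary character $\nu$. For an element $p$ of a module $P$ of degree $x$, let $\rho_p\colon H_x\to\Sigma P$ be the unique morphism sending $1_x$ to $p$, namely $\rho_p(a)=R(\nu)(a)\,p$. To a right module trace $\mt$ we attach the linear forms $\lambda_x(a)=\mt_{H_x}(\rho_a)$ on $H_x$. In other words,
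\begin{equation}\label{eq:lambda}
\mt_{H_x}(f)=\lambda_x\bigl(f(1_x)\bigr),\qquad f\in\Hom_H(H_x,\Sigma H_x).
\end{equation}

\begin{proposition}\label{prop:integral}
The family $\lambda$ determines $\mt$, and it is a symmetrised right $G$-integral.
\end{proposition}
\begin{proof}
Let $P$ be projective of degree $x$. For $p\in P$ and a morphism $b\colon P\to H_x$, cyclicity gives
\begin{equation}\label{eq:rankone}
\mt_P(\rho_p\,b)=\mt_{H_x}(b\,\rho_p)=\lambda_x\bigl(b(p)\bigr).
\end{equation}
Choose $p_i\in P$ and morphisms $b_i\colon P\to H_x$ with $p=\sum_ib_i(p)p_i$ for all $p\in P$. Every morphism $f\colon P\to\Sigma P$ equals $\sum_i\rho_{f(p_i)}b_i$, so $\lambda$ determines $\mt$.

Next take $a\in H_x$ and $\xi\in H_y^*$, and use Lemma~\ref{lem:ideal} to form the morphism
\[
f=\rho_{a\otimes1_y}\,b_\xi\colon\ H_x\otimes H_y\to\Sigma(H_x\otimes H_y).
\]
We have $f(1_x\otimes v)=a\otimes\xi(v)1_y$, and the map $v\mapsto\xi(v)1_y$ has quantum trace $\xi(\piv_y)$. Thus $(\tr_{H_y}f)(1_x)=\xi(\piv_y)\,a$. We evaluate the left-hand side of~\eqref{eq:partial} by~\eqref{eq:rankone} and the right-hand side by~\eqref{eq:lambda}, and get
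\[
\lambda_{xy}(a_{(1,xy)})\,\xi\bigl(S(a_{(2,y^{-1})})\bigr)=\lambda_x(a)\,\xi(\piv_y).
\]
Since $\xi$ is arbitrary, we may drop it and apply $S^{-1}$. The result is
\[
\lambda_{xy}(a_{(1,xy)})\,a_{(2,y^{-1})}=\lambda_x(a)\,\piv_{y^{-1}}^{-1}.
\]
This is~\eqref{eq:symint} for the pair $(xy,y^{-1})$, which runs through all of $G\times G$.
\end{proof}

\subsection{Main Theorem}
It remains to count dimensions.

\begin{theorem}\label{thm:main}
Let $(H,\piv)$ be a pivotal Hopf $G$-coalgebra of finite type, with modulus $\alpha$. The relation
\[
\mt_{H_x}(f)=\hat\mu_x\bigl(f(1_x)\bigr),\qquad x\in G,\quad f\in\Hom_H\bigl(H_x,R(\alpha)_*H_x\bigr),
\]
defines an isomorphism between the space of right module traces $\mt$ on $\bigl(\Hpmod,R(\alpha)_*\bigr)$ and the space of symmetrised right $G$-integrals $\hat\mu$. Both spaces are one-dimensional, and every non-zero module trace is non-degenerate. The trace $\mt^\Lambda$ corresponds to the integral with $\hat\mu_1(\Lambda)=1$.

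Likewise, $\mt_{H_x}(f)=\hat\mu^l_x\bigl(f(1_x)\bigr)$ identifies the left module traces on $\bigl(\Hpmod,L(\alpha)_*\bigr)$ with the symmetrised left $G$-integrals. They form a one-dimensional space, and the non-zero ones are non-degenerate.
\end{theorem}
\begin{proof}
Consider the linear maps
\[
\left\{\begin{array}{c}\text{right module}\\ \text{traces}\end{array}\right\}
\xrightarrow{\ \mt\,\mapsto\,\lambda\ }
\left\{\begin{array}{c}\text{symmetrised}\\ \text{right $G$-integrals}\end{array}\right\}
\xrightarrow{\ \hat\mu\,\mapsto\,\mu_1\ }
\left\{\begin{array}{c}\text{right integrals}\\ \text{of $H_1$}\end{array}\right\}.
\]
The first is injective by Proposition~\ref{prop:integral}. The second is injective because~\eqref{eq:integral} with $x=1$ expresses $\mu_y$ through $\mu_1$. The last space is one-dimensional by Theorem~\ref{thm:LS}.

The first space contains $\mt^\Lambda$. The endomorphism $u(h)=\varepsilon(h)1$ of $H_1$ satisfies $(\Lambda\ad u)(1)=\Lambda$, so the family $\lambda$ attached to $\mt^\Lambda$ has
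\[
\lambda_1(\Lambda)=\qtr_{H_1}(u)=\varepsilon(\piv_1)=1 .
\]
In particular $\mt^\Lambda\neq0$, and both maps are isomorphisms. Every right module trace is thus a multiple of $\mt^\Lambda$, which is non-degenerate by Proposition~\ref{prop:existence}.

For the left version, give the algebras $H_x$ the flipped coproducts. This yields a Hopf $G^{\mathrm{op}}$-coalgebra $H^{\mathrm{cop}}$ with antipode $S^{-1}$, pivot $\piv^{-1}$ and the same modulus. Its automorphisms $R(\nu)$, right partial traces and symmetrised right integrals are the automorphisms $L(\nu)$, left partial traces and symmetrised left integrals of $H$. So the right version for $H^{\mathrm{cop}}$ is the left version for $H$.
\end{proof}

Theorem~\ref{thm:intro} is the case of the trivial group.

\begin{corollary}\label{cor:nu}
For a character $\nu$ of $H_1$, a non-zero right module trace on $\bigl(\Hpmod,R(\nu)_*\bigr)$ exists precisely when $\nu=\alpha$. The same holds for left module traces and $L(\nu)_*$. In particular, non-zero right or left modified traces, which are the case $\nu=\varepsilon$, exist precisely when $H_1$ is unimodular.
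\end{corollary}
\begin{proof}
Let $\mt\ne0$ be a right module trace for $R(\nu)_*$. By Proposition~\ref{prop:integral}, its family $\lambda$ is a non-zero symmetrised right $G$-integral. So $\lambda_1(\Lambda)\neq0$ by Theorem~\ref{thm:main}. In~\eqref{eq:rankone} take $P=H_1$ and $p=\Lambda$, and let $b$ be right multiplication by $h$. This gives
\[
\lambda_1\bigl(R(\nu)(h)\,\Lambda\bigr)=\lambda_1(\Lambda h)=\varepsilon(h)\lambda_1(\Lambda).
\]
By Lemma~\ref{lem:norm}, the left-hand side is $\bar\alpha\bigl(R(\nu)(h)\bigr)\lambda_1(\Lambda)$. Hence $\bar\alpha=\varepsilon\circ R(\bar\nu)=\bar\nu$, that is, $\nu=\alpha$. The converse is Theorem~\ref{thm:main}, and the left version follows by passing to $H^{\mathrm{cop}}$.
\end{proof}

\begin{remark}
The existence and uniqueness of $G$-integrals were obtained in the course of the proof. Moreover, take $V=P=H_x$ and $f=\rho_a$ in~\eqref{eq:pairing}, and let $b$ be right multiplication by $a'$. By~\eqref{eq:lambda} and~\eqref{eq:rankone}, the value of the pairing is
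\[
\hat\mu_x\bigl(R(\alpha)(a')\,a\bigr)=\hat\mu_x(aa').
\]
So a non-zero symmetrised $G$-integral is non-degenerate and symmetric up to $R(\alpha)$. For pivotal $H$ we have thus recovered the results of~\cite{Vi} from which the proof in~\cite{FG} starts.
\end{remark}

\section{Application to Taft algebras and Borel quantum groups}\label{sec:example}

As an illustration, we treat the two examples of \cite[Secs.\,6, 7]{FG} together, without computing an integral. Let $\zeta\in\mathbb{C}$ be a primitive $r$-th root of unity, $r\geq2$. Let $B$ be the Hopf algebra generated by $E$ and $K^{\pm1}$ with
\[
KE=\zeta EK,\qquad\Delta(E)=1\otimes E+E\otimes K,\qquad\Delta(K)=K\otimes K .
\]
The quotients $B_{z,w}=B/(K^r-z,\,E^r-w)$ form a Hopf $G$-coalgebra of finite type for $G=\mathbb{C}^\times\ltimes\mathbb{C}$. For any fixed $n\in\mathbb{Z}$ it has the pivot $K^{1+nr}=z^nK$. The neutral component $B_{1,0}$ is the Taft algebra, with right cointegral $\Lambda=E^{r-1}\sum_{i=0}^{r-1}K^i$.

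Choose $\kappa$ with $\kappa^r=z$, and let $e=\frac1r\sum_{i=0}^{r-1}\kappa^{-i}K^i$, an idempotent. The projective module $P=B_{z,w}\,e$ has the basis $v_i=E^ie$ for $0\leq i<r$, and $Kv_i=\kappa\zeta^iv_i$. Let $u$ be the projection onto $\mathbb{C}v_0$ in this basis. Then $K\ad u=u$ and $\qtr_P(u)=z^n\kappa$.

For any $u'\in\End_{\mathbb{C}}(P)$ we have $E\ad u'=(Eu'-u'E)K^{-1}$. By induction on $j<r$, the map $E^j\ad u$ therefore sends $v_0$ to $\kappa^{-j}v_j$ and kills $v_1,\dots,v_{r-1-j}$. It follows that $\Lambda\ad u=r\kappa^{1-r}f$, where $f\colon P\to R(\alpha)_*P$ is the morphism with $f(v_0)=v_{r-1}$. Formula~\eqref{eq:def} now gives
\[
\mt^\Lambda_P(f)=\frac{z^n\kappa}{r\kappa^{1-r}}=\frac{z^{n+1}}{r}.
\]
This agrees with the value found in~\cite{FG}, and it specialises to $1/r$ for the Taft algebra.

\end{document}
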